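\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\rst}{\mathord{\restriction}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{hypothesis}{Main Hypothesis}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{Stable universal theories with a unique $\omega$-generated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory is \emph{$\kappa$-unique} if it has exactly one model whose smallest generating sets have power $\kappa$. Givant and Shelah proved that a universal theory which is $\kappa$-unique for one uncountable $\kappa$ is so for all, and they asked whether $\omega$-uniqueness also transfers upward. We prove that it does for every stable universal theory that is not locally finite, in a language of any cardinality. In particular, a countable $\omega$-unique universal theory is $\omega$-categorical or $\omega_1$-categorical. We also obtain an affirmative answer for all superstable theories and for all universal theories of modules. The general question remains open.
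\end{abstract}

\maketitle

When a language has many operation symbols, a model may be very large and still have few generators. Counting models by their cardinality then says little about the small models, and it is better to count them by their number of generators. A model is \emph{strictly $\kappa$-generated} if $\kappa$ is the least power of a set that generates it. A theory $T$ is \emph{$\kappa$-unique} if it has exactly one such model, up to isomorphism. For $\kappa>|T|$ this is categoricity in power $\kappa$.

The notion grew out of a search, begun by Tarski, for a form of categoricity that does not depend on the infinite cardinal chosen. Baldwin--Lachlan [1973] and Abakumov--Palyutin--Shishmarev--Taitslin [1972] showed that a countable universal Horn theory categorical in power $\omega$ is categorical in all infinite powers. Givant [1979] showed that, for countable universal Horn theories, $\omega$-uniqueness is equivalent to $\omega_1$-categoricity. Givant--Shelah [1994] then removed both the countability and the Horn condition at uncountable cardinals: a universal theory that is $\kappa$-unique for one uncountable $\kappa$ is $\kappa$-unique for all of them. Their proof builds chains of length $\omega_1$, and so it does not apply when $\kappa=\omega$. They asked whether an $\omega$-unique universal theory must be categorical in the powers above $|T|$, and in particular whether this is so for countable theories.

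Write $T_\infty$ for the theory of the infinite models of $T$, and call $T$ \emph{locally finite} if its finitely generated models are all finite. Our main result is the following.

\begin{theorem*}
Let $T$ be an $\omega$-unique universal theory, in a language of any cardinality, that is not locally finite. Then $T_\infty$ is complete and model complete, and the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is $\kappa$-unique for every infinite $\kappa$;
\item[(ii)] $T$ is categorical in some power $>|T|$;
\item[(iii)] $T_\infty$ is stable;
\item[(iv)] in some model of $T_\infty$, some infinite definable set is stable.
\end{enumerate}
These conditions hold whenever $T$ is countable.
\end{theorem*}

For locally finite theories, $\omega$-uniqueness is just $\omega$-categoricity; such theories were studied already by Palyutin [1971]. Combining the Theorem with known results on $\omega$-categorical theories, we obtain:

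\begin{corollary*}
Let $T$ be an $\omega$-unique universal theory.
\begin{enumerate}
\item[(i)] If $T$ is countable, then it is $\omega$-categorical or $\omega_1$-categorical.
\item[(ii)] If $T_\infty$ is superstable, or if $T$ is a theory of modules over some ring, then $T$ is $\kappa$-unique for every infinite $\kappa$.
\end{enumerate}
\end{corollary*}

The countable case is short. Once model completeness is known, it can also be deduced from the proof in Hrushovski [1989] of Kueker's conjecture for theories with Skolem functions. The main new assertion is that (iii) implies (i) in uncountable languages.

We have not solved the problem of Givant and Shelah in full. What is left of it is exactly this:

\begin{problem*}
Is there an $\omega$-categorical universal theory $T$ such that $T_\infty$ is not superstable? Is there an uncountable $\omega$-unique universal theory $T$, not locally finite, such that $T_\infty$ is unstable?
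\end{problem*}

The obstacle in an uncountable language is that one cannot attend to all formulas, or all types, in countably many steps. Thus we do not know in advance that the unique strictly $\omega$-generated model is existentially closed or $\omega$-saturated. Nor do we know that some minimal type is based on a finitely generated model, since the usual construction of a minimal type may take $|T|$ steps.

We obtain model completeness from a chain condition on existential types. To find a suitable minimal type, we prove a dichotomy: either the strictly $\omega$-generated model fits inside a finitely generated one, or algebraic closure has the exchange property on some definable set. In the second case we apply Hrushovski's theorems on unimodular and on locally modular types. That the coincidence of algebraic and definable closure leads to trivial or linear geometries was used, for categorical universal classes, by Hyttinen--Kangas [2018]. We assume familiarity with forking and with stable groups, as presented in Pillay [1996]. We begin with some terminology and with the results to be quoted.

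The submodel generated by a set $X$ is denoted by $\Sg(X)$; we write $\Sg(A,b)$ for $\Sg(A\cup\{b\})$, and so on. If $\langle b_n:n<\omega\rangle$ is a sequence, then $b_{<n}$ is $\{b_i:i<n\}$, and $b_u$ is $\{b_i:i\in u\}$. A \emph{chain} is a strictly increasing $\omega$-sequence of finitely generated models. The union of a chain is strictly $\omega$-generated, and every model that is not finitely generated includes a chain. A submodel $A$ of $B$ is \emph{existentially closed in $B$} if each existential sentence with parameters from $A$ that holds in $B$ holds in $A$. It is \emph{existentially closed} if this is so for every model $B$ of $T$ extending $A$.

When dealing with a complete theory, we work in a monster model $\fC$. ``Definable'' means definable with parameters. A definable set $X$ is \emph{stable} if there are no formula $\varphi$, with parameters, and tuples $\bar z_i$ from $X$, for $i<\omega$, such that $\varphi(\bar z_i,\bar z_j)$ holds just when $i<j$.

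Suppose the theory is stable. A global type is \emph{based on} a model $B$ if it does not fork over $B$. A \emph{minimal type} is a global type of $U$-rank one in a single variable of the home sort. If $p$ is minimal and based on $B$, then any realization of $p\rst B$ that lies outside a model $B'\supseteq B$ realizes $p\rst B'$. The first two facts are standard.

\begin{fact}
In a stable theory, every infinite definable subset of $\fC$ belongs to a minimal type. A global type is based on a model $B$ iff it is definable over $B$ iff it is finitely satisfiable in $B$. If $I$ is an infinite Morley sequence of a global type $p$ over a model on which $p$ is based, then for each formula $\varphi$ the $\varphi$-definition of $p$ is over a finite subset of $I$.
\end{fact}

\begin{fact}
In a superstable theory, let $J$ be a Morley sequence of a global type $q$ over a model $B$ on which $q$ is based, and let $\bar c$ be a finite tuple. Then there is a finite $J_0\subseteq J$ such that $J-J_0$ is a Morley sequence of $q$ over $B\cup J_0\cup\bar c$.
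\end{fact}

Let $p$ be a minimal type based on a model $N$. It is \emph{unimodular} over $N$ if, whenever $\bar a$ and $\bar b$ are finite independent tuples of realizations of $p\rst N$ that are interalgebraic over $N$, the number of conjugates of $\bar a$ over $N\bar b$ equals the number of conjugates of $\bar b$ over $N\bar a$. It is \emph{trivial} over $N$ if any realization of $p\rst N$ that is algebraic over $N$ and finitely many realizations of $p\rst N$ is algebraic over $N$ and one of them.

\begin{fact}[Hrushovski {[1992]}; see Pillay {[1996]}, Chapter 2]
In a stable theory, a unimodular minimal type is locally modular.
\end{fact}

\begin{fact}[Hrushovski {[1987]}; see Pillay {[1996]}, Chapters 1 and 5]
In a stable theory, a nontrivial, locally modular minimal type is nonorthogonal to the generic type of a connected, type-definable group $G$ of $U$-rank one in $\fC^{\eq}$. Such a group $G$ is an intersection of definable subgroups of some definable group.
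\end{fact}

\begin{hypothesis}
Through Theorem~\ref{main}, $T$ is an $\omega$-unique universal theory that is not locally finite, and $M$ is its strictly $\omega$-generated model.
\end{hypothesis}

Our first goal is model completeness.

\begin{lemma}\label{coheir}
Every infinite, finitely generated model $A$ of $T$ is the first member of a chain whose members are all existentially closed in its union.
\end{lemma}

\begin{proof}
Let $D$ be a nonprincipal ultrafilter on $A$. In a sufficiently saturated elementary extension of $A$, choose elements $b_n$ so that, with $C_n=\Sg(A,b_{<n})$, we have
\[
\models\varphi[b_n,\bar c]\quad\text{iff}\quad\{a\in A:\ \models\varphi[a,\bar c]\}\in D
\]
for all formulas $\varphi$ and all $\bar c$ from $C_n$. As $D$ is nonprincipal, $b_n\notin C_n$. Hence the $C_n$ form a chain.

Any formula with parameters from $C_n$ that is satisfied by $b_n,\dots,b_m$ is also satisfied by elements of $A$: replace first $b_m$, then $b_{m-1}$, and so on. Now suppose that a quantifier-free formula with parameters from $C_n$ has a solution in the union of the chain. This solution has the form $\bar\tau[\bar c,b_n,\dots,b_m]$, where $\bar\tau$ is a tuple of terms and $\bar c$ is from $C_n$. Replacing $b_n,\dots,b_m$ by suitable elements of $A$ gives a solution in $C_n$.
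\end{proof}

\begin{theorem}\label{mc}
$T_\infty$ is complete and model complete.
\end{theorem}

\begin{proof}
By Lemma~\ref{coheir} and $\omega$-uniqueness:

\smallskip\noindent(1)\quad
Every finite subset of $M$ lies in a finitely generated submodel that is existentially closed in $M$.

\smallskip\noindent We deduce the following chain condition.

\smallskip\noindent(2)\quad
Every infinite, finitely generated model $B$ has a finitely generated extension $B'$ such that each existential sentence with parameters from $B$ that holds in some extension of $B'$ holds in $B'$.

\smallskip\noindent Suppose this fails for $B$. Then there is a chain $B=B_0\subset B_1\subset\cdots$ such that, for each $n$, some existential sentence $\sigma_n$ with parameters from $B$ holds in $B_{n+1}$ but not in $B_n$. The union of the chain is isomorphic to $M$. By (1), it has a finitely generated, existentially closed submodel $C\supseteq B$. Choose $n$ with $C\subseteq B_n$. Then $\sigma_n$ holds in the union, hence in $C$, and hence in $B_n$. This contradiction proves (2).

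Now start with an infinite, finitely generated model $B_0$, and let $B_{n+1}$ be a proper, finitely generated extension of the model $B_n'$ given by (2). The union of this chain is existentially closed. Therefore $M$ is existentially closed.

By Lemma~\ref{coheir}, any infinite, finitely generated model is existentially closed in a copy of $M$. An existentially closed submodel of an existentially closed model is itself existentially closed, so all infinite, finitely generated models are existentially closed. Any other infinite model includes a copy of $M$, and hence an infinite, finitely generated submodel. It is therefore a directed union of such submodels, and so it is existentially closed as well. By Robinson's test, $T_\infty$ is model complete. Finally, each infinite model has an elementary extension that includes a copy of $M$, so it is elementarily equivalent to $M$.
\end{proof}

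From now on, all models are infinite submodels of a monster model $\fC$ of $T_\infty$. By Theorem~\ref{mc} they are elementary submodels. A finitely generated one will be called a \emph{core}. Every finite set lies in a core. If a set $X$ includes a core, then in the home sort
\[
\Sg(X)=\dcl(X)=\acl(X).
\]
We shall use these equations without comment. Since isomorphisms between models extend to automorphisms of $\fC$, our hypothesis takes the following form.

\begin{lemma}\label{transfer}
Let $A$ be a core, and suppose $b_n\notin\Sg(A,b_{<n})$ for each $n<\omega$. For every strictly $\omega$-generated model $N$, some automorphism of $\fC$ maps $\Sg(A,b_{<\omega})$ onto $N$.\qed
\end{lemma}

If $X$ is an infinite definable set, the elements $b_n$ can be chosen in $X$. Note that the automorphism in Lemma~\ref{transfer} may move $A$, and so it may move $X$.

\begin{lemma}\label{stableset}
If some infinite definable set $X\subseteq\fC$ is stable, then $T_\infty$ is stable.
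\end{lemma}

\begin{proof}
Let $X$ be definable over the core $A$. If $T_\infty$ is unstable, there are a formula $\varphi$ and an $A$-indiscernible sequence of tuples $\bar c_i$ such that $\varphi(\bar c_i,\bar c_j)$ holds just when $i<j$. The model $N=\Sg(A,\bar c_{<\omega})$ is strictly $\omega$-generated, because the $\bar c_i$ are distinct and indiscernible. By Lemma~\ref{transfer}, there is an automorphism $\alpha$ such that $N$ is generated by $\alpha(A)$ and a subset of $\alpha(X)$.

Choose $n$ with $\alpha(A)\subseteq\Sg(A,\bar c_{<n})$. Write $\bar c_n=\bar\tau[\bar d,\bar z_n]$, with $\bar d$ from $\alpha(A)$ and $\bar z_n$ from $\alpha(X)$. By indiscernibility, for every $i\ge n$ there is a $\bar z_i$ from $\alpha(X)$ with $\bar c_i=\bar\tau[\bar d,\bar z_i]$. These tuples show that $\alpha(X)$ is unstable. Hence so is $X$.
\end{proof}

We say that $T_\infty$ \emph{eliminates $\exists^\infty$} if, for every formula $\psi(x,\bar y)$, the set of $\bar c$ such that $\psi(\fC,\bar c)$ is infinite is definable without parameters. By compactness, it suffices that each such $\bar c$ satisfy a parameter-free formula all of whose solutions $\bar c'$ make $\psi(\fC,\bar c')$ infinite.

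\begin{lemma}\label{countable}
If $T$ is countable, then $T_\infty$ is stable.
\end{lemma}

\begin{proof}
Every type over $\varnothing$ is realized in the countable model $M$. So $T_\infty$ has a countable saturated model. That model is not finitely generated, and therefore $M$ is saturated.

Let $X=\psi(\fC,\bar c)$ be infinite, and let $\Sg(\bar a)$ be a core containing $\bar c$. There is a copy of $M$ generated by $\bar a$ and a subset of $X$, and it realizes every type over $\bar a$. By compactness, there are finitely many terms $\tau_j$ and a number $k$ such that
\[
\fC=\textstyle\bigcup_j\{\tau_j[\bar a,\bar z]:\bar z\in X^k\}.
\]
The existence of an $\bar a$ with this property is expressed by a formula in $\tp(\bar c)$, and that formula implies that $\psi(\fC,\bar c)$ is infinite. Thus $T_\infty$ eliminates $\exists^\infty$.

There are only countably many types over a core $A$. Hence some infinite $A$-definable set cannot be split into two infinite $A$-definable sets. Since $\exists^\infty$ is eliminated and $A\prec\fC$, this set is strongly minimal. Apply Lemma~\ref{stableset}.
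\end{proof}

We return to languages of arbitrary cardinality. \emph{From here through Theorem~\ref{main} we also assume that $T_\infty$ is stable.} Our next goal is to find a minimal type that is based on a core. We can no longer assume that $M$ is saturated, so the elimination of $\exists^\infty$ needs a different proof. It rests on a type whose definitions have only finitely many conjugates.

\begin{lemma}\label{infty}
$T_\infty$ eliminates $\exists^\infty$.
\end{lemma}

\begin{proof}
Suppose $X=\psi(\fC,\bar c)$ is infinite, and let $A$ be a core containing $\bar c$. Take a nonalgebraic global $1$-type $p$ that does not fork over $\varnothing$. Let $a_n$ realize $p\rst\Sg(A,a_{<n})$ for each $n$, and set $N=\Sg(A,a_{<\omega})$. By Lemma~\ref{transfer}, there is an automorphism $\alpha$ such that $N$ is generated by $\alpha(A)$ and a subset of $\alpha(X)$.

Choose $n$ with $\alpha(A)\subseteq\Sg(A,a_{<n})$. Write $a_n=\tau[\bar d,\bar z]$, with $\bar d$ from $\alpha(A)$ and $\bar z$ from $\alpha(X)$. Let $\theta(x,\bar y,\bar w)$ be the formula
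\[
\exists\bar z\,\Bigl(\textstyle\bigwedge_i\psi(z_i,\bar y)\wedge x=\tau(\bar w,\bar z)\Bigr).
\]
Then $\theta(x,\alpha(\bar c),\bar d)$ belongs to $p$.

The $\theta$-definition of $p$ is over $\acl^{\eq}(\varnothing)$. So it has finitely many conjugates, and their disjunction is equivalent to a parameter-free formula $\chi(\bar y,\bar w)$. If $\chi(\bar c',\bar d')$ holds, then $\theta(x,\bar c',\bar d')$ belongs to a conjugate of $p$. It then has infinitely many solutions, which forces $\psi(\fC,\bar c')$ to be infinite. The formula $\exists\bar w\,\chi(\bar y,\bar w)$ is satisfied by $\alpha(\bar c)$, and hence by $\bar c$. It is the formula we need.
\end{proof}

\begin{definition}
An infinite definable set $X\subseteq\fC$ is \emph{thin} if no definable function from $X$ into $\fC$ has infinitely many infinite fibers.
\end{definition}

\begin{lemma}\label{exchange}
Let $X$ be thin and definable over a model $B$. If $x\in X$ and $y\in\Sg(B,x)-B$, then $x\in\Sg(B,y)$.
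\end{lemma}

\begin{proof}
Write $y=f(x)$, where $f$ is a $B$-definable function on $X$. The values of $f$ with infinite fibers form a finite set that is invariant over $B$, so they lie in $B$. Therefore $f^{-1}(y)$ is finite, and $x\in\acl(B,y)$.
\end{proof}

\begin{lemma}\label{dichotomy}
If there is no thin set, then every strictly $\omega$-generated model is included in a core.
\end{lemma}

\begin{proof}
We construct cores $A_n$ and infinite $A_n$-definable sets $X_n$. Let $A_0$ be any core, and set $X_0=\fC$.

Suppose $A_n$ and $X_n$ are given. Some definable function on $X_n$ has infinitely many infinite fibers. By Lemma~\ref{infty}, applied twice, this is a first-order property of the parameters of the function. Since $A_n\prec\fC$, there is such a function $f_n$ definable over $A_n$. Choose $y_n\notin A_n$ with $f_n^{-1}(y_n)$ infinite, and set
\[
A_{n+1}=\Sg(A_n,y_n),\qquad X_{n+1}=f_n^{-1}(y_n)\subseteq X_n.
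\]

By saturation, there is an $x$ in $\bigcap_nX_n$. We have $y_n=f_n(x)\in\Sg(A_n,x)$. By induction, every $A_n$ is therefore included in the core $\Sg(A_0,x)$. So one strictly $\omega$-generated model, namely $\bigcup_nA_n$, lies in a core. By Lemma~\ref{transfer}, they all do.
\end{proof}

The next two lemmas treat the case when there is a thin set.

\begin{lemma}\label{trivial}
Let $X$ be thin and definable over a core $A$. Let $p$ be a minimal type containing $X$ and based on a model $N\supseteq A$. If $p$ is trivial over $N$, then $p$ is based on a core.
\end{lemma}

\begin{proof}
Let $\langle b_i:i<\omega\rangle$ be a Morley sequence of $p$ over $N$. We first prove:

\smallskip\noindent(1)\quad
Every $y$ in $X\cap\Sg(A,b_{<n})$, where $n>0$, lies in $\Sg(A,b_i)$ for some $i<n$.

\smallskip\noindent Let $u\subseteq\{0,\dots,n-1\}$ be minimal such that $y\in\Sg(A,b_u)$. Suppose, for contradiction, that $u$ has two distinct elements $i$ and $j$. By Lemma~\ref{exchange} and the minimality of $u$,

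\smallskip\noindent(2)\quad
$b_k\in\Sg(A,b_{u-\{k\}},y)$ for each $k\in u$.

\smallskip\noindent Let $\langle b'_k:k\in u\rangle$ have the same type as $\langle b_k:k\in u\rangle$ over $N\cup\{y\}$, and be independent from it over $N\cup\{y\}$. By (2),
\[
b'_i\in\acl(N,b'_{u-\{i\}},y)\subseteq\acl(N,b'_{u-\{i\}},b_u).
\]
The $b'_k$ are independent over $N$, so triviality gives $b'_i\in\acl(N,b_u)$. By independence over $N\cup\{y\}$ we get $b'_i\in\acl(N,y)$, and hence $b_i\in\Sg(N,y)$. Since $y\in X$ and $b_i\notin N$, Lemma~\ref{exchange} yields $y\in\Sg(N,b_i)$. Now (2), with $k=j$, puts $b_j$ in $\Sg(N,b_{u-\{j\}})$. This is impossible, and (1) is proved.

Fix a formula $\varphi$. By Fact~1, the $\varphi$-definition of $p$ is over $B=\Sg(A,b_{<n})$ for some $n>0$. Let $p^*$ be the global nonforking extension of $p\rst B$. The $\varphi$-definitions of $p$ and $p^*$ are both over $B$, and they agree on $B$. Since $B\prec\fC$, they are equivalent.

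The type $p^*$ contains $X$, so it is finitely satisfiable in $X\cap B$. By (1), it is finitely satisfiable in the union of the models $\Sg(A,b_i)$, $i<n$, and therefore in one of them. Thus the $\varphi$-definition of $p$ is over $\Sg(A,b_i)$ for some $i$. An automorphism over $N$ taking $b_i$ to $b_0$ fixes $p$. So this definition is over $\Sg(A,b_0)$. As $\varphi$ was arbitrary, $p$ is based on the core $\Sg(A,b_0)$.
\end{proof}

\begin{lemma}\label{group}
Let $X$ be thin, and let $p$ be a minimal type containing $X$. Suppose that $p$ is based on a model $N$ and is not trivial over $N$. Then some minimal type is based on a core.
\end{lemma}

\begin{proof}
Tuples from $\fC$ that are interalgebraic over $N$ are interdefinable over $N$. So $p$ is unimodular over $N$, all the numbers in question being $1$. Facts~3 and~4 give a group $G$, and a definable group $H_0$ such that $G$ is an intersection of definable subgroups of $H_0$.

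Enlarge $N$ to a sufficiently saturated model over which $X$, $G$, and $H_0$ are defined. By nonorthogonality, some realization $b$ of $p\rst N$ is interalgebraic over $N$ with a generic element $g$ of $G$. Choose a formula $\rho(x,v)$ in $\tp(b,g/N)$ that defines a subset of $X\times H_0$ with finite fibers in both directions. Let $Y$ be its projection to $H_0$.

The set $Y$ belongs to the generic type of $G$. Hence finitely many translates $g_1Y,\dots,g_mY$, with $g_i\in G$, cover $G$. By compactness, they cover some definable subgroup $H$ of $H_0$ that includes $G$. Take a core $A$ over which $X$, $\rho$, $H_0$, $H$, and the $g_i$ are definable. Then:

\smallskip\noindent(1)\quad
Each element of $H$ is interalgebraic over $A$ with an element of $X$.

\smallskip\noindent We shall deduce:

\smallskip\noindent(2)\quad
$G$ is invariant under all automorphisms of $\fC$ over $A$.

\smallskip\noindent Let $G'$ be the image of $G$ under such an automorphism. It is again a subgroup of $H$. Suppose, for contradiction, that $G\cap G'$ is finite. Let $N'\supseteq A$ be a model over which $G$ and $G'$ are defined, and take $h\in G$ and $h'\in G'$ generic and independent over $N'$. Only finitely many pairs in $G\times G'$ have product $hh'$. So $h$ and $h'$ are algebraic over $N'\cup\{hh'\}$.

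By (1), choose $x,x',z\in X$ interalgebraic over $A$ with $h$, $h'$, and $hh'$ respectively. Then $x,x'\in\Sg(N',z)$ and $x\notin N'$. Lemma~\ref{exchange} gives $z\in\Sg(N',x)$, so $x'\in\Sg(N',x)$. Thus $h'$ is algebraic over $N'\cup\{h\}$, a contradiction.

Consequently $G\cap G'$ is an infinite, type-definable subgroup of both $G$ and $G'$. These groups are connected and have $U$-rank one, so $G=G\cap G'=G'$. This proves (2).

By (2), the generic type of $G$ is invariant over $A$, and so it is based on $A$. Let $h$ realize its restriction to $A$, and let $x\in X$ be interalgebraic with $h$ over $A$. Then $\tp(x/A)$ has $U$-rank one. Its global nonforking extension is a minimal type based on $A$.
\end{proof}

\begin{theorem}\label{minimal}
Some minimal type is based on a core.
\end{theorem}

\begin{proof}
If there is a thin set, choose a minimal type containing it and apply Lemma~\ref{trivial} or Lemma~\ref{group}.

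Otherwise, let $p$ be any minimal type. Let $N$ be a model on which $p$ is based, $A\subseteq N$ a core, and $I$ a Morley sequence of $p$ over $N$ of length $\omega$. By Fact~1, $p$ is based on the strictly $\omega$-generated model $\Sg(A,I)$. By Lemma~\ref{dichotomy}, this model is included in a core.
\end{proof}

A \emph{presentation} of a strictly $\omega$-generated model $N$ is a triple $(C,p,\langle u_n:n<\omega\rangle)$, where $C$ is a core, $p$ is a minimal type based on $C$, the $u_n$ form a Morley sequence of $p$ over $C$, and $N=\Sg(C,u_{<\omega})$. Given a presentation, we write $C_n=\Sg(C,u_{<n})$. By Theorem~\ref{minimal} and Lemma~\ref{transfer}, every strictly $\omega$-generated model has a presentation. We have no control over $C$ or $p$, and the remaining lemmas show that none is needed.

\begin{lemma}\label{superstable}
$T_\infty$ is superstable.
\end{lemma}

\begin{proof}
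Let $s$ be a nonalgebraic global $1$-type. Take a core $A$, and let $a_n$ realize $s\rst\Sg(A,a_{<n})$ for each $n$. Choose a presentation $(C,p,\langle u_n\rangle)$ of $\Sg(A,a_{<\omega})$. For large $n$ we have $C\subseteq\Sg(A,a_{<n})$, and then $a_n$ realizes $s\rst C$. But $a_n$ lies in some $C_m$, so $s\rst C$ has finite $U$-rank. Hence so does $s$.
\end{proof}

Call a minimal type $q$ \emph{rich in} a model $N$ if $q$ is based on a core $B\subseteq N$, and $N$ includes an infinite Morley sequence of $q$ over $B$. In that case $q$ is rich in every extension of $N$. By Lemma~\ref{superstable} and Fact~2, $N$ realizes $q\rst B'$ for every core $B'$ with $B\subseteq B'\subseteq N$. In particular, $N$ is not finitely generated. The type occurring in a presentation of $N$ is rich in $N$.

\begin{lemma}\label{link}
Let $(C,p,\langle u_n\rangle)$ be a presentation of $N$, and let $q$ be rich in $N$. Then there is an $m$ such that $q$ is based on $C_m$ and the following holds. For every model $N'\supseteq C_m$, each realization of one of the types $p\rst N'$ and $q\rst N'$ is interdefinable over $C_m$ with a realization of the other.
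\end{lemma}

\begin{proof}
Choose $n$ so that $C_n$ includes a core witnessing that $q$ is rich in $N$, and let $a\in N$ realize $q\rst C_n$. There is an $m\ge n$ with $a\in C_{m+1}-C_m$. Then $a$ realizes $q\rst C_m$, and it forks with $u_m$ over $C_m$. Since $p$ is minimal, $u_m\in\Sg(C_m,a)$. Thus $a$ and $u_m$ are interdefinable over $C_m$.

It follows that any realization of one of $p\rst C_m$ and $q\rst C_m$ is interdefinable over $C_m$ with a realization of the other. If the first of these two elements lies outside $N'$, then so does the second. The conclusion now follows from the minimality of $p$ and $q$.
\end{proof}

\begin{lemma}\label{structure}
Let $N$ be a model that is not finitely generated. Then $N=\Sg(N_0,J)$, where $N_0$ is strictly $\omega$-generated, and $J$ is a Morley sequence over $N_0$, possibly empty, of a minimal type that is rich in $N_0$.
\end{lemma}

\begin{proof}
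Choose a strictly $\omega$-generated $N_0\subseteq N$ and a minimal type $q$ rich in $N_0$. Let $J$ be a maximal Morley sequence of $q$ over $N_0$ inside $N$, and set $N_1=\Sg(N_0,J)$. Then $N$ omits $q\rst N_1$. We claim:

\smallskip\noindent(1)\quad
$N=\Sg(N_1,\bar c)$ for some finite tuple $\bar c$.

\smallskip\noindent If not, choose $x_k\in N-\Sg(N_1,x_{<k})$ for each $k<\omega$. The model $N_2=\Sg(N_0,x_{<\omega})$ is countably generated, and $q$ is rich in it. So it is strictly $\omega$-generated. Take a presentation $(C,p,\langle u_n\rangle)$ of $N_2$, and let $m$ be as in Lemma~\ref{link}.

Choose $k$ so that $N_3=\Sg(N_1,x_{<k})$ includes $C_m$. Since $x_k\in N_2-N_3$, some $u_l$ with $l\ge m$ lies outside $N_3$. This $u_l$ realizes $p\rst N_3$. By Lemma~\ref{link}, $\Sg(C_m,u_l)$ contains a realization of $q\rst N_3$. That element lies in $N$ and realizes $q\rst N_1$, which is impossible. This proves (1).

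By Fact~2, there is a finite $J_0\subseteq J$ such that $J-J_0$ is a Morley sequence of $q$ over $N_0'=\Sg(N_0,J_0,\bar c)$. The model $N_0'$ is countably generated and $q$ is rich in it, so it is strictly $\omega$-generated. By (1), $N=\Sg(N_0',J-J_0)$.
\end{proof}

\begin{theorem}\label{main}
$T$ is $\kappa$-unique for every infinite $\kappa$.
\end{theorem}

\begin{proof}
Let $\kappa$ be uncountable. If $N=\Sg(N_0,J)$ is as in Lemma~\ref{structure}, then no proper subset of $J$ generates $N$ over $N_0$. It follows that $N$ is strictly $\kappa$-generated iff $|J|=\kappa$. In particular, strictly $\kappa$-generated models exist.

Let $N=\Sg(N_0,J)$ and $N^*=\Sg(N_0^*,J^*)$ be two of them, written as in Lemma~\ref{structure}. By Lemma~\ref{transfer}, we may assume that $N_0^*=N_0$. Fix a presentation $(C,p,\langle u_n\rangle)$ of $N_0$. By Lemma~\ref{link}, each member of $J$ is interdefinable over $N_0$ with a realization of $p\rst N_0$. These realizations are independent over $N_0$, because the members of $J$ are. Thus $N$ is generated over $N_0$ by a Morley sequence of $p$ of power $\kappa$. The same is true of $N^*$. Any bijection between the two Morley sequences is elementary over $N_0$, and so it extends to an isomorphism of $N$ onto $N^*$.
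\end{proof}

We can now assemble the Theorem stated at the outset. Completeness and model completeness are Theorem~\ref{mc}. Condition (i) implies (ii), since the models of power $\lambda>|T|$ are just the strictly $\lambda$-generated ones. Condition (ii) implies (iii) by Theorem~6 of Givant--Shelah [1994], and (iii) implies (i) by Theorem~\ref{main}. Clearly (iii) implies (iv). For the converse, an infinite stable set of tuples has an infinite projection to $\fC$, which is again stable, and Lemma~\ref{stableset} applies. The assertion about countable theories is Lemma~\ref{countable}.

It remains to consider locally finite theories. We drop the Main Hypothesis.

\begin{theorem}\label{lf}
Let $T$ be a locally finite, $\omega$-unique universal theory. After equivalent symbols are identified, $T_\infty$ is a countable $\omega$-categorical theory. If $T_\infty$ is superstable, then $T$ is $\kappa$-unique for every infinite $\kappa$.
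\end{theorem}

\begin{proof}
For infinite $\kappa$, a model of $T$ is strictly $\kappa$-generated iff it has power $\kappa$. So $T$ has exactly one countably infinite model. Every finite subset of an infinite model lies in a copy of it. Hence $T_\infty$ has countably many quantifier-free types, and therefore countably many quantifier-free formulas up to equivalence. This gives the first assertion. By the theorem of Lindstr\"om [1964], a countable $\forall\exists$ theory without finite models that is categorical in an infinite power is model complete. This applies to $T_\infty$.

Suppose that $T_\infty$ is superstable. By Lachlan [1974], a superstable $\omega$-categorical theory is $\omega$-stable. So there is a strongly minimal set $X$, defined over a finite tuple $\bar a$. The model generated by $\bar a$ and a countably infinite subset of $X$ is elementary and saturated, so it realizes every type over $\bar a$. It follows that $\fC=\dcl(\bar a,X)$. Thus $T_\infty$ is almost strongly minimal, and it is categorical in every uncountable power.
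\end{proof}

Part (i) of the Corollary follows from the Theorem and Theorem~\ref{lf}, and so does part (ii) for superstable theories. For modules, recall that every complete theory of modules is stable, and that an $\omega$-categorical one is $\omega$-stable, by Baur [1975]. Hence the Theorem applies if $T$ is not locally finite, and Theorem~\ref{lf} applies if it is.

\begin{thebibliography}{[1996]}

\bibitem[1972]{APST} A.~I. Abakumov, E.~A. Palyutin, Yu.~E. Shishmarev, and M.~A. Taitslin, \emph{Categorical quasivarieties}, Algebra i Logika \textbf{11}, 3--38.

\bibitem[1973]{BL} J.~T. Baldwin and A.~H. Lachlan, \emph{On universal Horn classes categorical in some infinite power}, Algebra Universalis \textbf{3}, 98--111.

\bibitem[1975]{Baur} W.~Baur, \emph{$\aleph_0$-categorical modules}, J. Symbolic Logic \textbf{40}, 213--220.

\bibitem[1979]{Givant} S.~Givant, \emph{Universal Horn classes categorical or free in power}, Ann. Math. Logic \textbf{15}, 1--53.

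\bibitem[1994]{GS} S.~Givant and S.~Shelah, \emph{Universal theories categorical in power and $\kappa$-generated models}, Ann. Pure Appl. Logic \textbf{69}, 27--51; arXiv:math/9401213.

\bibitem[1987]{H87} E.~Hrushovski, \emph{Locally modular regular types}, in: Classification Theory, Lecture Notes in Math. \textbf{1292}, Springer, 132--164.

\bibitem[1989]{H89} E.~Hrushovski, \emph{Kueker's conjecture for stable theories}, J. Symbolic Logic \textbf{54}, 207--220.

\bibitem[1992]{H92} E.~Hrushovski, \emph{Unimodular minimal structures}, J. London Math. Soc. (2) \textbf{46}, 385--396.

\bibitem[2018]{HK} T.~Hyttinen and K.~Kangas, \emph{Categoricity and universal classes}, Math. Logic Quart. \textbf{64}; arXiv:1712.08532.

\bibitem[1974]{Lachlan} A.~H. Lachlan, \emph{Two conjectures regarding the stability of $\omega$-categorical theories}, Fund. Math. \textbf{81}, 133--145.

\bibitem[1964]{Lindstrom} P.~Lindstr\"om, \emph{On model-completeness}, Theoria \textbf{30}, 183--196.

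\bibitem[1971]{Palyutin} E.~A. Palyutin, \emph{Models with countably categorical universal theories}, Algebra i Logika \textbf{10}, 23--32.

\bibitem[1996]{Pillay} A.~Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides \textbf{32}, Oxford University Press.

\end{thebibliography}

\end{document}
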